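\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}

\title{An Optimal Bernstein-type Inequality for High Dimensional Nonlinear Processes with Applications to Robust Estimation of Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robust estimation of high dimensional time series rests on exponential inequalities for bounded dependent summands. Under geometrically decaying functional dependence, the known Bernstein-type inequalities either lose a factor $(\log n)^2$ or require a linear process. We prove an inequality for bounded functions of independent innovations that may be nonlinear, nonstationary and noncausal. Its Gaussian term contains the exact variance of the sum with the sharp constant. Its exponential term does not grow with $n$ when the long-run variance is positive. A Bennett-type refinement is matched, up to an absolute constant in the exponent, by a lower bound for linear processes. We also obtain cumulant bounds and a matrix inequality, and we apply the results to (1) fat-tailed mean vectors and (2) fat-tailed vector autoregression.
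\end{abstract}

\section{Introduction}

Procedures for high dimensional time series are usually analyzed through simultaneous control of many sums
\[
S_n=\sum_{i=1}^n (Y_i-\E Y_i),
\]
where $Y_i=G(X_i)$ is a transformation of an observation $X_i\in\mathbb R^p$. For fat-tailed data, $G$ is made bounded by truncation, and the tail of $S_n$ then determines how large $p$ may be. For independent summands, the inequalities of Bernstein and \citet{bennett} bound this tail using only the variance of $S_n$ and the size of the summands.

Serial dependence has so far come at a price. For geometrically strongly mixing sequences, \citet{mpr} proved a Bernstein-type inequality with an extra factor $(\log n)^2$ in the exponential term. \citet{zhang} obtained the same factor under geometric decay of the functional dependence measure of \citet{wu}, and \citet[Theorem 2.5]{xu} extended her result to nonstationary processes. The matrix inequalities of \citet{banna} and \citet{hanli} contain similar factors. For geometrically ergodic Markov chains, the bounds of \citet{adamczak} and \citet{lemanczyk} lose one logarithm. Bounds without logarithms are known under other structural assumptions, such as uniform mixing \citep{samson}, a spectral gap \citep{paulin} or a finitary coding \citep{cgt}.

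The closest work is that of \citet{lz}, who removed the logarithm for bounded Lipschitz transformations of high dimensional linear processes. Their result leaves two gaps. First, the martingale proof depends on linearity. \citet[Theorem 2.6]{xu} treat nonstationary linear processes by a martingale argument and remark that an extension to nonlinear processes appears difficult. Second, the variance of $S_n$ is replaced by a worst-case proxy, which can be much larger.

We close both gaps. Our inequality assumes only boundedness and geometric decay of the $L^2$ functional dependence measure, and it involves the exact variance. We identify the correct scale of its exponential term and prove a matching lower bound.

The main step is a renewal equation for $\E e^{zS_n}$ with complex $z$. It is a one-dimensional cluster expansion, and it is related to the factorization of \citet{heinrich} for $m$-dependent sums. The new point is a resummation that keeps the expansion convergent when dependence is controlled only in $L^2$. The passage from a zero-free disc to cumulant bounds is standard; see \citet{djs}. For matrices we borrow the reduction to tensor products from \citet{glss}.

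Section 2 states the inequalities and the lower bound, Section 3 gives the applications, and Section 4 concludes. The proofs are in the appendices.

We use the following notation. For a matrix $A$, we write $\|A\|$ for the spectral norm, $\|A\|_F$ for the Frobenius norm, $\|A\|_\infty$ for the largest absolute row sum and $\|A\|_{\max}$ for the largest absolute entry. If $A$ is Hermitian, $\lmax(A)$ is its largest eigenvalue. Vector norms are written $|\cdot|_q$. For a random scalar or matrix $Z$, let $\|Z\|_q=(\E\|Z\|^q)^{1/q}$. The letters $c,C$ denote positive absolute constants that may change from one statement to the next.

\section{Bernstein-type Inequality for High Dimensional Nonlinear Processes}

Let $\varepsilon_i$, $i\in\Z$, be independent random elements of arbitrary measurable spaces, and let
\begin{equation}\label{model}
Y_i=f_i(\dots,\varepsilon_{i-1},\varepsilon_i,\varepsilon_{i+1},\dots)
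\end{equation}
for measurable functions $f_i$. Let $Y_{i,\{s\}}$ be the result of replacing $\varepsilon_s$ in $Y_i$ by an independent copy. Following \citet{wu}, put
\[
\delta_k=\sup_i\|Y_i-Y_{i,\{i-k\}}\|_2,\qquad \Theta_h=\sum_{|k|\ge h}\delta_k .
\]
For a causal process, $\delta_k=0$ when $k<0$. We assume that, for some $D>0$ and $\tau\ge1$,
\begin{equation}\label{gmc}
\Theta_h\le D e^{-h/\tau}\qquad\text{for all integers } h\ge0 .
\end{equation}
Thus $\tau$ is the length of the memory and $D$ is its strength. Both may depend on $n$ and $p$. Lemma \ref{lem:proj} shows that $\Var(S_n)\le nD^2$.

\begin{ex}[High Dimensional Linear and Nonlinear Processes]\label{ex}
\citet{lz} consider $X_i=\mu+\sum_{k\ge0}A_k\varepsilon_{i-k}$, where the entries of the $\varepsilon_i\in\mathbb R^p$ are i.i.d.\ with mean zero and variance $\sigma^2$. After multiplying their $\tau$ by a constant, their decay condition reads $\|A_k\|\le\gamma e^{-k/\tau}$. They take $Y_i=G(X_i)$ with
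\begin{equation}\label{lip}
|G(u)-G(v)|\le\sum_{j=1}^p g_j|u_j-v_j|,\qquad g_j\ge0,\quad \sum_{j=1}^p g_j=1 .
\end{equation}
If $\varepsilon_0'$ is an independent copy of $\varepsilon_0$, each coordinate of $A_k(\varepsilon_0-\varepsilon_0')$ has variance at most $2\sigma^2\|A_k\|^2$. Hence $\delta_k\le\sqrt2\sigma\gamma e^{-k/\tau}$, and \eqref{gmc} holds with $D=\sqrt8\,\sigma\gamma\tau$.

If $G$ is only $1$-Lipschitz for $|\cdot|_2$, then \eqref{gmc} holds with $D=\sqrt{8p}\,\sigma\gamma\tau$. The last value, with $\gamma=1$, also applies to the stationary nonlinear autoregression $X_i=f(X_{i-1})+\varepsilon_i$ when $f$ is $e^{-1/\tau}$-Lipschitz for $|\cdot|_2$.
\end{ex}

Recall that for independent summands with $|Y_i-\E Y_i|\le M$, Bernstein's inequality bounds $\PP(S_n\ge x)$ by $\exp\{-x^2/(2\Var(S_n)+2Mx/3)\}$. In the linear setting of Example \ref{ex}, with $|G|\le M$ and $\tau\le n$, the main theorem of \citet{lz} is
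\begin{equation}\label{lzbound}
\PP(S_n\ge x)\le2\exp\Big\{-\frac{x^2}{C_1n\sigma^2\gamma^2\tau^2+C_2M\tau x}\Big\}.
\end{equation}
Our main result has the classical form and holds for the general model \eqref{model}.

\begin{thm}\label{thm:main}
Let the real variables $Y_i$ in \eqref{model} satisfy $|Y_i|\le M$ and \eqref{gmc}. Let $V$ be any positive number with $V\ge\Var(S_n)$, and put
\begin{equation}\label{LB}
L=\log\Big(e+\frac{nD^2}{V}\Big),\qquad B=M\tau L .
\end{equation}
There is an absolute constant $C\ge1$ such that
\begin{equation}\label{mgf}
\log\E e^{\lambda S_n}\le\frac{V\lambda^2}{2}\,e^{CB|\lambda|}\qquad\text{for }|\lambda|\le\frac1{CM\tau}.
\end{equation}
Consequently, for all $x>0$,
\begin{align}
\PP(S_n\ge x)&\le\exp\Big\{-\frac{x^2}{2V+2CBx}\Big\},\label{bern}\\
\PP(S_n\ge x)&\le e^{-c\,\Psi(x)},\quad\text{where}\quad
\Psi(x)=\min\Big\{\frac{x}{M\tau},\ \frac xB\log\Big(1+\frac{Bx}{V}\Big)\Big\}.\label{benn}
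\end{align}
\end{thm}

\begin{rem}
The choice $V=nD^2$ gives $L<2$. By Example \ref{ex}, this recovers \eqref{lzbound} up to the values of the constants, and extends it to all processes satisfying \eqref{gmc}. For a fixed process with $\liminf\Var(S_n)/n>0$, the choice $V=\Var(S_n)$ also keeps $L$ bounded, so \eqref{bern} becomes
\[
\PP(S_n\ge x)\le\exp\Big\{-\frac{x^2}{2\Var(S_n)+C'Mx}\Big\}
\]
with $C'$ free of $n$. In comparison, the denominator in \citet{zhang} and \citet[Theorem 2.5]{xu} is a multiple of $nv^2+M^2+Mx(\log n)^2$, where $v^2$ bounds the sum of absolute autocovariances. The proof of Theorem \ref{thm:main} uses \eqref{gmc} only for $h\ge\tau$. In particular, $D$ may be taken arbitrarily small for independent summands.
\end{rem}

When only the marginal variance is known, the sum behaves like a sum of $n/\tau_*$ independent blocks, with $\tau_*$ defined next.

\begin{cor}\label{cor:marg}
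In the setting of Theorem \ref{thm:main}, suppose that $\Var(Y_i)\le\mu_2^2$ for all $i$, and put
\begin{equation}\label{taustar}
\tau_*=\tau\log\Big(e+\frac{D^2}{\tau\mu_2^2}\Big).
\end{equation}
Then $\PP(S_n\ge x)\le\exp\{-x^2/(C\tau_*(n\mu_2^2+Mx))\}$ for all $x>0$.
\end{cor}

Since $S_n\le2nM$, the choice $\mu_2=M$ gives the Hoeffding-type bound $\exp\{-x^2/(CnM^2\tau_*)\}$. For Euclidean Lipschitz transformations of linear processes, $\tau_*$ is then of order $\tau\log(e+p\tau\sigma^2\gamma^2/M^2)$. The corresponding inequality in the appendix of \citet{lz} has $n(\sigma^2\gamma^2+M^2)\tau^2(\log p)^2$ in place of $nM^2\tau_*$.

We next show that Theorem \ref{thm:main} is sharp. In the Gaussian range $x\le cV/B$, it is sharp for every process. Let $\kappa_r$ denote the $r$-th cumulant and $\Phi$ the standard normal distribution function.

\begin{thm}\label{thm:cum}
In the setting of Theorem \ref{thm:main}, let $V=\Var(S_n)>0$. Then
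\begin{equation}\label{cum}
|\kappa_r(S_n)|\le\frac{r!}{2}\,V(CB)^{r-2},\qquad r\ge2 .
\end{equation}
If $\sqrt V\ge CB$, then for $0\le y\le c\sqrt V/B$,
\begin{equation}\label{cramer}
\bigg|\log\frac{\PP(S_n\ge y\sqrt V)}{1-\Phi(y)}\bigg|\le C(1+y^3)\frac{B}{\sqrt V}.
\end{equation}
\end{thm}

Thus the coefficient $2$ of $V$ in \eqref{bern} cannot be lowered. For a fixed process with positive long-run variance, \eqref{cramer} covers the full range $y\le c'\sqrt n$. \citet{jirak} proves Cram\'er-type expansions that allow unbounded summands and slower decay, on ranges $y\le n^a$ with $a<1/2$.

Beyond the Gaussian range, the exponent in \eqref{benn} is attained within the linear class of \citet{lz}.

\begin{thm}\label{thm:lower}
Let $n\in\mathbb N$, $M,D,V,x>0$ and $\tau\ge1$ be given, and define $L,B,\Psi$ as in Theorem \ref{thm:main}. Suppose that
\[
B^2\le V\le nD^2,\qquad V/B\le x\le nM/7 .
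\]
Then there are a linear process as in Example \ref{ex}, with $p=1$ and $\sqrt8\,\sigma\gamma\tau\le D$, and a function $G$ satisfying \eqref{lip} and $|G|\le M$, such that
\[
\Var(S_n)\le V\qquad\text{and}\qquad\PP(S_n\ge x)\ge e^{-C\Psi(x)} .
\]
\end{thm}

\begin{rem}
The factor $L$ in \eqref{bern} is therefore necessary. At $x=KV/B$ with $K\ge1$, the lower bound is at least $\exp\{-CK\log(1+K)V/B^2\}$. An inequality of the form \eqref{bern} with $B/K$ in place of $CB$ would give the upper bound $\exp\{-K^2V/(4B^2)\}$. The two are incompatible when $K$ is a large constant.
\end{rem}

The method also applies to matrices, with $\delta_k$ defined through the spectral norm.

\begin{thm}\label{thm:matrix}
Let the $Y_i$ in \eqref{model} be Hermitian $d\times d$ matrices satisfying $\|Y_i\|\le M$ and \eqref{gmc}. For any positive $V\ge\|\E S_n^2\|$ and all $x>0$,
\[
\PP(\lmax(S_n)\ge x)\le d\exp\Big\{-\frac{x^2}{128V+CM\tau x\log(e+n\tau D^2/V)}\Big\}.
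\]
\end{thm}

\section{Robust Estimation of Time Series}

We now apply Corollary \ref{cor:marg} to two estimation problems studied by \citet{lz}.

\subsection{Estimating the Mean Vector}

Let $X_1,\dots,X_n\in\mathbb R^p$ have a common mean $\mu$. Suppose that each coordinate process satisfies \eqref{model} and \eqref{gmc}, and that $\Var(X_{ij})\le\mu_2^2$. Let $\phi_\nu(u)=\max\{-\nu,\min\{u,\nu\}\}$. Huber's estimator $\hat\mu_j$ is any root $a$ of $\sum_i\phi_\nu(X_{ij}-a)=0$.

\begin{thm}\label{thm:mean}
There is an absolute constant $K$ with the following property. Let $0<\alpha<1$ and $t=\log(2p/\alpha)$, and define $\tau_*$ by \eqref{taustar}. If $n\ge K^2\tau_*t$ and $\nu=\mu_2\sqrt{n/(\tau_*t)}$, then with probability at least $1-\alpha$,
\begin{equation}\label{meanrate}
|\hat\mu-\mu|_\infty\le K\mu_2\sqrt{\frac{\tau_*t}{n}} .
\end{equation}
\end{thm}

For linear processes with $\sigma=1$, \citet{lz} obtain the rate $(\gamma+\mu_2)\tau\sqrt{\log p/n}$. Since $\mu_2^2\tau_*\le\mu_2^2\tau+D^2$, the rate \eqref{meanrate} is never worse, and it depends on $\gamma$ only through a logarithm. For AR(1) coordinates with coefficient $e^{-1/\tau}$, it improves their factor $\tau^{3/2}$ to $\tau$. The latter is the order of the long-run standard deviation.

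\subsection{Estimating the Transition Matrix in VAR Models}

We observe $X_0,\dots,X_n$ from the stationary model $X_i=AX_{i-1}+\varepsilon_i$ with $\|A^k\|\le\gamma e^{-k/\tau}$. The entries of the $\varepsilon_i$ are i.i.d.\ with mean zero, variance one and $\sigma_4=\|\varepsilon_{ij}\|_4<\infty$. Each row of $A$ has at most $s$ nonzero entries. Put $\mu_4=\max_j\|X_{ij}\|_4$ and $\Sigma_k=\E X_{i-k}X_i^\top$.

Estimate the $2p^2$ entries of $\Sigma_0$ and $\Sigma_1$ by applying Huber's estimator to the entries of $X_{i-k}X_i^\top$. Tune it as in Theorem \ref{thm:mean}, with $\mu_2=\mu_4^2$, $D=24\mu_4\sigma_4\gamma\tau$ and $t=\log(4p^2/\alpha)$. Following \citet{hll}, let the $j$-th row of $\hat A$ minimize $|b|_1$ subject to $|\hat\Sigma_0b-\hat\Sigma_1e_j|_\infty\le\lambda$, where $e_j$ is the $j$-th basis vector.

\begin{thm}\label{thm:var}
Let $n\ge K^2\tau_*t$ and $\lambda=K(\|A\|_\infty+1)\mu_4^2\sqrt{\tau_*t/n}$. With probability at least $1-\alpha$,
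\[
\|\hat A-A\|_{\max}\le2\|\Sigma_0^{-1}\|_\infty\lambda,\qquad
\|\hat A-A\|_\infty\le4s\|\Sigma_0^{-1}\|_\infty\lambda .
\]
\end{thm}

Four moments thus suffice for the Gaussian rate $\sqrt{\log p/n}$. With four moments, the truncated estimators of \citet{lz} have the rate $(\log p/n)^{1/3}$.

\section{Concluding Remarks}

Geometric functional dependence affects Bernstein's inequality only through the scale $M\tau\log(e+nD^2/V)$ of the exponential term, and this scale is optimal. Linearity, stationarity and causality are not needed. We have not optimized the absolute constants, and we do not claim that the matrix inequality is optimal. The proofs use the independent innovations throughout, so they do not settle the corresponding question for general strongly mixing sequences.

\appendix
\section{Proofs of Results in Section 2}

We first treat sequences whose memory has length of order one. Let $\eta_1,\dots,\eta_N$ be independent random elements. For centered random matrices $U_1,\dots,U_N$ that are functions of the $\eta_i$, and for $k\ge0$, put
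\[
U_{j,k}=\E[U_j\mid\eta_i:|i-j|<k],\qquad\theta_k(U)=\max_j\|U_j-U_{j,k}\|_2 .
\]
In particular, $U_{j,0}=0$ and $\theta_0(U)=\max_j\|U_j\|_2$.

\begin{lem}[Renewal expansion]\label{lem:key}
Let $H_1,\dots,H_N$ be centered random complex square matrices that are functions of the $\eta_i$. Suppose that $\|H_j\|\le1/100$ and $\theta_k(H)\le\beta e^{-6k}$ for all $k\ge0$, where $\beta\le1/100$. Then $Z=\E[e^{H_1}\cdots e^{H_N}]$ is invertible and $\|Z\|\le\exp(33N\beta^2)$.
\end{lem}

\begin{proof}
Products are taken in increasing order of the index. Intervals are closed real intervals with integer endpoints. Put $F_j=e^{H_j}$. The exponential is $2$-Lipschitz on the ball of radius $1/100$, and $\|e^H-I-H\|\le\|H\|^2$ there. Hence
\begin{equation}\label{Fbounds}
\|F_j-I\|\le0.02,\qquad\|F_j-I\|_2\le2\beta,\qquad\|\E F_j-I\|\le\beta^2 .
\end{equation}

\emph{Step 1: the renewal equation.} For an interval $J$, let $F_j^J=\E[F_j\mid\eta_i:i\in J]$ if $j\in J$, and $F_j^J=0$ otherwise. For $u\le j\le v$, define
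\[
\Delta_j^{[u,v]}=F_j^{[u,v]}-F_j^{[u+1,v]}-F_j^{[u,v-1]}+F_j^{[u+1,v-1]} .
\]
Then $\Delta_j^J$ is a function of $(\eta_i)_{i\in J}$, and telescoping gives
\begin{equation}\label{tele}
F_j^{J'}=\sum_{J:\ j\in J\subset J'}\Delta_j^J .
\end{equation}
Suppose that $u<v$, and let $m=\max\{j-u,v-j\}\ge(v-u)/2$. The linear map $F_j\mapsto\Delta_j^{[u,v]}$ is a signed sum of at most four conditional expectations. It annihilates every function of $(\eta_i)_{|i-j|<m}$, because its terms then cancel in pairs. We may therefore replace $F_j$ by $F_j-\exp(H_{j,m})$, and obtain
\begin{equation}\label{Dbound}
\E\Delta_j^{[u,v]}=0,\qquad\|\Delta_j^{[u,v]}\|_2\le8\theta_m(H)\le8\beta e^{-3(v-u)}\qquad(u<v).
\end{equation}

A \emph{configuration} on $[s,t]$ is a family of intervals $(J_j)_{j=s}^t$ with $j\in J_j\subset[s,t]$. Call it \emph{connected} if $\bigcup_jJ_j=[s,t]$. Define $Z_0=I$ and
\[
Z_t=\E\prod_{j=1}^tF_j^{[1,t]},\qquad
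w(s,t)=\sum_{\text{connected }(J_j)\text{ on }[s,t]}\E\prod_{j=s}^t\Delta_j^{J_j}.
\]
Thus $Z_N=Z$ and $w(t,t)=\E F_t$. Expand $Z_t$ by \eqref{tele}, and group the configurations on $[1,t]$ by the last connected component $[s,t]$ of their union. Such a configuration consists of an arbitrary configuration on $[1,s-1]$ and a connected one on $[s,t]$. The two parts involve disjoint sets of the $\eta_i$, so
\begin{equation}\label{renewal}
Z_t=\sum_{s=1}^tZ_{s-1}\,w(s,t).
\end{equation}

\emph{Step 2: resummation.} Fix $s<t$ and put $k=t-s$. From each connected configuration on $[s,t]$ we select a cover greedily. Set $v_0=s$. If $v_{q-1}<t$, consider the intervals $J_j$ whose left endpoint is at most $v_{q-1}$. Let $v_q$ be the largest of their right endpoints, let $j_q$ be the smallest index among them that attains it, and write $J_{j_q}=[u_q,v_q]$. Connectedness gives $v_q>v_{q-1}$, so the procedure ends with $v_r=t$ for some $r\ge1$. Call $(j_q,u_q,v_q)_{q\le r}$ the \emph{skeleton} of the configuration.

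We have $u_1=s$. For $q\ge2$, the maximality of $v_{q-1}$ gives $v_{q-2}<u_q\le v_{q-1}$. Hence selected intervals whose indices $q$ have the same parity are disjoint. Moreover, the sequences $(u_q)$ and $(v_q)$ are strictly increasing, and
\begin{equation}\label{length}
\sum_{q=1}^r(v_q-u_q)\ge k .
\end{equation}

Fix a skeleton that occurs. A configuration has this skeleton if and only if $J_{j_q}=[u_q,v_q]$ for all $q$ and, for each unselected index $j$, the interval $J_j$ contains none of
\[
[v_{q-1},v_q'],\quad q=1,\dots,r,\qquad\text{where }v_q'=v_q+\mathbf 1\{j>j_q\}.
\]
These restrictions apply separately to each $j$. For $J_j=[u,v]\ni j$, the $q$-th restriction takes one of three forms:
\begin{itemize}
\item if $j\le v_{q-1}$, it says $v<v_q'$;
\item if $j\ge v_q'$, it says $u>v_{q-1}$;
\item if $v_{q-1}<j<v_q'$, it says that $u>v_{q-1}$ or $v<v_q'$.
\end{itemize}
The third case requires $v_{q-1}<j\le v_q$, so it occurs for at most one $q$. The singleton $\{j\}$ is always admissible. Therefore there are two intervals $J',J''\ni j$, possibly equal, such that $J_j\ni j$ is admissible exactly when $J_j\subset J'$ or $J_j\subset J''$. By \eqref{tele}, the sum of $\Delta_j^{J_j}$ over the admissible $J_j$ is
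\[
G_j=F_j^{J'}+F_j^{J''}-F_j^{J'\cap J''}.
\]
By \eqref{Fbounds}, $\|G_j\|\le1.06$ and $\|G_j-I\|_2\le6\beta$. For selected indices put $G_{j_q}=\Delta_{j_q}^{[u_q,v_q]}$. The total contribution of the skeleton to $w(s,t)$ is then $\E\prod_{j=s}^tG_j$.

\emph{Step 3: the size of $w(s,t)$.} We claim that
\begin{equation}\label{skel}
\Big\|\E\prod_{j=s}^tG_j\Big\|\le64\beta^2k\,(1.06)^k\prod_{q=1}^re^{-3(v_q-u_q)} .
\end{equation}
There are at most $k$ unselected factors. If $r\ge2$, bound each of them by $1.06$, and apply the Cauchy--Schwarz inequality to separate odd $q$ from even $q$. The factors in each class are independent, so $\E\prod_q\|G_{j_q}\|\le\prod_q\|G_{j_q}\|_2$. Now \eqref{Dbound} and $(8\beta)^r\le64\beta^2$ give \eqref{skel}.

If $r=1$, then $\E G_{j_1}=0$, so we may subtract $G_{j_1}$ from the product. Replacing the unselected factors by $I$ one at a time gives
\[
\E\Big\|\prod_jG_j-G_{j_1}\Big\|\le(1.06)^k\sum_{j\ne j_1}\|G_j-I\|_2\,\|G_{j_1}\|_2\le48\beta^2k\,(1.06)^ke^{-3k},
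\]
and \eqref{skel} holds again.

The sets $\{u_2,\dots,u_r\}$ and $\{v_1,\dots,v_{r-1}\}$ lie in $\{s+1,\dots,t-1\}$, so there are at most $4^{k-1}$ choices of the selected intervals. Given these, $j_q$ has at most $v_q-u_q+1\le2^{v_q-u_q}$ possible values. Summing \eqref{skel} and using \eqref{length}, we get
\begin{equation}\label{wbound}
\|w(s,t)\|\le64\beta^2k\,(1.06)^k4^{k-1}(2e^{-3})^k\le16\beta^2k\,(0.43)^k .
\end{equation}

\emph{Step 4: induction.} We show that $Z_t=Z_{t-1}(I+Q_t)$ with $\|Q_t\|\le33\beta^2$. Suppose that this holds for all smaller indices. The earlier matrices $I+Q_j$ then have inverses of norm at most $1.01$. By \eqref{renewal}, we can take
\[
Q_t=\E F_t-I+\sum_{s<t}(I+Q_{t-1})^{-1}\cdots(I+Q_s)^{-1}w(s,t).
\]
By \eqref{Fbounds} and \eqref{wbound}, $\|Q_t\|\le\beta^2+16\beta^2\sum_{k\ge1}k2^{-k}=33\beta^2$. Thus $Z=\prod_{t=1}^N(I+Q_t)$, which proves both assertions.
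\end{proof}

We use two published matrix inequalities. For $d=1$, the first is Bennett's bound and the second is not needed. If $\xi_t$ are independent centered Hermitian $d\times d$ matrices with $\|\xi_t\|\le b$, then Lemmas 3.4 and 6.7 of \citet{tropp} give, for $\lambda\ge0$,
\begin{equation}\label{tropp}
\E\tr\exp\Big(\lambda\sum_t\xi_t\Big)\le d\exp\Big\{\frac{\lambda^2}{2}e^{b\lambda}\Big\|\sum_t\E\xi_t^2\Big\|\Big\}.
\end{equation}
The bounded multi-matrix Golden--Thompson inequality of \citet{glss} provides a probability measure $m_0$ on $[-\pi/2,\pi/2]$ such that, for all Hermitian $A_1,\dots,A_N$,
\begin{equation}\label{gt}
\log\tr\exp\Big(\sum_jA_j\Big)\le\frac4\pi\int\log\Big\|\prod_j\exp\big(e^{\mathrm i\varphi}A_j/2\big)\Big\|_F^2\,m_0(d\varphi).
\end{equation}

\begin{prop}\label{prop:unit}
Let $U_1,\dots,U_N$ be centered Hermitian $d\times d$ matrices that are functions of the $\eta_i$. Suppose that $\|U_j\|\le1$ and $\theta_k(U)\le ae^{-12k}$ for all $k\ge2$, where $a>0$. Put $S=\sum_jU_j$, suppose that $v=\|\E S^2\|>0$, and let $\ell=\lceil\log(e+Na^2/v)\rceil$.
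\begin{itemize}
\item[(i)] For $0\le\lambda\le1/1600$, we have $\E e^{\lambda\,\lmax(S)}\le d\exp(32v\lambda^2e^{24\ell\lambda})$.
\item[(ii)] If $d=1$, then $\E e^{zS}\ne0$ for all complex $z$ with $|z|\le c_0/\ell$, where $c_0=e^{-6}/100$.
\end{itemize}
\end{prop}

\begin{proof}
Note that $\ell\ge2$. Put $\alpha=ae^{-6\ell}$, so that
\begin{equation}\label{alpha}
N\alpha^2\le ve^{-11\ell}.
\end{equation}
For $k=\lceil|i-j|/2\rceil$, the matrices $U_{i,k}$ and $U_{j,k}$ are independent and centered. Hence, for any centered sequence,
\begin{equation}\label{cov}
\|\E U_iU_j\|\le2\theta_0(U)\,\theta_{\lceil|i-j|/2\rceil}(U).
\end{equation}
Use \eqref{cov} for $|i-j|\ge2\ell$, and the bound $1$ otherwise. This gives
\[
v\le N\Big(4\ell+4a\sum_{h\ge2\ell}e^{-6h}\Big)\le N(4\ell+\alpha).
\]
Together with \eqref{alpha}, this yields $\alpha^2\le e^{-11\ell}(4\ell+\alpha)$, and therefore $\alpha\le1$.

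\emph{The remainder.} Let $R_j=U_j-U_{j,\ell}$ and $R=\sum_jR_j$. Then $\|R_j\|\le2$ and $R_j-R_{j,k}=U_j-U_{j,\max(k,\ell)}$. Hence $\theta_k(R)\le\alpha e^{-6k}$ for all $k\ge0$. By \eqref{cov} and \eqref{alpha}, $\|\E R^2\|\le3N\alpha^2\le v$. We claim that
\begin{equation}\label{Rmgf}
\E e^{\lambda\,\lmax(R)}\le d\,e^{v\lambda^2},\qquad0\le\lambda\le1/400 .
\end{equation}
For $d=1$, this follows from Lemma \ref{lem:key} with $H_j=\lambda R_j$. In general, \eqref{gt} with $A_j=4\lambda R_j/\pi$ and Jensen's inequality give
\[
e^{\lambda\,\lmax(R)}\le\int\|P_\varphi\|_F^2\,m_0(d\varphi),\qquad
P_\varphi=\prod_je^{zR_j},\quad z=\frac{2\lambda}{\pi}e^{\mathrm i\varphi}.
\]
With $y=\sum_{i=1}^de_i\otimes e_i$, we have $\|P_\varphi\|_F^2=y^*(P_\varphi\otimes\overline{P_\varphi})y$ and $|y|_2^2=d$. Moreover,
\[
P_\varphi\otimes\overline{P_\varphi}=\prod_je^{H_j},\qquad H_j=zR_j\otimes I+\bar z\,I\otimes\overline{R_j}.
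\]
Here $\|H_j\|\le4\lambda$ and $\theta_k(H)\le2\lambda\alpha e^{-6k}$. Lemma \ref{lem:key} gives $\E\|P_\varphi\|_F^2\le d\exp(132N\alpha^2\lambda^2)$, and \eqref{Rmgf} follows from \eqref{alpha}.

\emph{The main part.} Let $S'=S-R$. Since $(S')^2\preceq2S^2+2R^2$, we have $\|\E(S')^2\|\le4v$. Divide $\{1,\dots,N\}$ into consecutive groups of size $\ell$, the last possibly shorter. Let $\zeta_t$ collect the $\eta_i$ of group $t$, and let $T_t$ be the sum of the $U_{j,\ell}$ over group $t$. Then $S'=\sum_tT_t$, $\|T_t\|\le\ell$, and $T_t$ depends only on $\zeta_{t-1},\zeta_t,\zeta_{t+1}$. Put
\[
\xi_t=\E[S'\mid\zeta_1,\dots,\zeta_t]-\E[S'\mid\zeta_1,\dots,\zeta_{t-1}].
\]
Only $T_{t-1},T_t,T_{t+1}$ contribute to $\xi_t$. So $\xi_t$ is a centered function of $\zeta_{t-2},\zeta_{t-1},\zeta_t$ with $\|\xi_t\|\le6\ell$. As the $\xi_t$ are martingale differences, $\sum_t\E\xi_t^2=\E(S')^2$.

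Split $S'=\sum_t\xi_t$ into three sums according to $t$ modulo $3$. Each has independent terms, so \eqref{tropp} bounds its trace moment generating function by $d\exp(2v\lambda^2e^{6\ell\lambda})$. Now $S$ is the sum of these three pieces and $R$. The map $A\mapsto e^{\lmax(A)}$ is convex, so $\E e^{\lambda\,\lmax(S)}$ is at most the average of the four corresponding expectations at $4\lambda$. This proves (i).

For (ii), let $\tilde U_t$ be $\ell^{-1}$ times the sum of the $U_j$ over group $t$, and compute $\theta_k(\tilde U)$ with respect to $(\zeta_t)$. We have $|\tilde U_t|\le1$, so $\theta_k(\tilde U)\le1\le e^6e^{-6k}$ for $k\le1$. For $k\ge2$, conditional expectation is the best $L^2$ approximation, so
\[
\theta_k(\tilde U)\le\theta_{(k-1)\ell}(U)\le\alpha e^{-(12k-18)\ell}\le e^6e^{-6k}.
\]
Lemma \ref{lem:key} therefore applies to $H_t=z\ell\tilde U_t$ whenever $|z|\le c_0/\ell$.
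\end{proof}

We now return to the model \eqref{model}. For $\mathcal A\subset\Z$, let $\E_{\mathcal A}$ denote integration over $(\varepsilon_s)_{s\in\mathcal A}$.

\begin{lem}\label{lem:proj}
Let $\mathcal I\subset\Z$ be finite, let $T=\sum_{i\in\mathcal I}Y_i$, and suppose that $|i-s|\ge h$ for all $i\in\mathcal I$ and $s\in\mathcal A$. Then $\|T-\E_{\mathcal A}T\|_2$ is at most $|\mathcal I|^{1/2}\Theta_h$ for real $Y_i$, and at most $|\mathcal I|\Theta_h$ for matrices. For real $Y_i$, we also have $|\operatorname{Cov}(Y_i,Y_j)|\le\sum_s\delta_{i-s}\delta_{j-s}$.
\end{lem}

\begin{proof}
Enumerate $\mathcal A=\{s_1,s_2,\dots\}$, and put $\Pi_q=\E_{\{s_1,\dots,s_{q-1}\}}-\E_{\{s_1,\dots,s_q\}}$. These are mutually orthogonal projections. Functions of finitely many innovations are dense in $L^2$, so $T-\E_{\mathcal A}T=\sum_q\Pi_qT$ in $L^2$. By Jensen's inequality, $\|\Pi_qY_i\|_2\le\delta_{i-s_q}$. The matrix bound now follows from the triangle inequality. In the real case, orthogonality gives
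\[
\|T-\E_{\mathcal A}T\|_2^2\le\sum_{s\in\mathcal A}\Big(\sum_{i\in\mathcal I}\delta_{i-s}\Big)^2\le\Theta_h\sum_{i\in\mathcal I}\sum_{s\in\mathcal A}\delta_{i-s}\le|\mathcal I|\Theta_h^2 .
\]
For the covariance, take $\mathcal A=\Z$ and write it as $\sum_q\E[\Pi_qY_i\,\Pi_qY_j]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:cum}]
For $0\le\vartheta\le1$, the quantity $Ve^{\vartheta L}=V^{1-\vartheta}(eV+nD^2)^\vartheta$ is increasing in $V$. Taking $\vartheta=CM\tau|\lambda|$, we see that it suffices to prove \eqref{mgf} for $V=\Var(S_n)$. The case of zero variance is trivial.

\emph{Blocking.} Put $m=\lceil12\tau\rceil\le13\tau$ and $N=\lceil n/m\rceil$. Let $\eta_j=(\varepsilon_i)_{(j-1)m<i\le jm}$, with all earlier innovations attached to $\eta_1$ and all later ones to $\eta_N$. Define
\[
U_j=\frac1{2Mm}\sum_{(j-1)m<i\le\min(jm,n)}(Y_i-\E Y_i).
\]
Then $|U_j|\le1$, $S_n=2MmS$ and $V=(2Mm)^2v$. For $k\ge2$, Lemma \ref{lem:proj} with $h=(k-1)m$ gives
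\[
\theta_k(U)\le ae^{-12k},\qquad a=\frac{e^{12}D\sqrt{\min(m,n)}}{2Mm}.
\]
Since $N\min(m,n)\le2n$, we have $Na^2/v\le2e^{24}nD^2/V$. Thus Proposition \ref{prop:unit} applies to both $S$ and $-S$, with $\ell\le27L$.

\emph{Cumulants.} Put $\rho=c_0/\ell$. By part (ii), $\Lambda(z)=\log\E e^{zS}$ has an analytic branch on $|z|\le\rho$ with $\Lambda(0)=0$. By part (i), on this disc,
\[
\operatorname{Re}\Lambda(z)\le\Lambda(\operatorname{Re}z)\le33v\rho^2 .
\]
Carath\'eodory's inequality bounds the $r$-th Taylor coefficient of $\Lambda$ by $2\rho^{-r}\sup\operatorname{Re}\Lambda$. Hence $|\kappa_r(S)|\le66\,r!\,v\rho^{2-r}$. Since $\kappa_2(S)=v$, setting $K_0=132/c_0$ gives
\begin{equation}\label{cumunit}
|\kappa_r(S)|\le\frac{r!}2\,v(K_0\ell)^{r-2},\qquad r\ge2 .
\end{equation}
Rescaling proves \eqref{cum}.

We next use the following consequence of Lemma 2.3 of \citet{ss}. Let $W$ have mean zero and variance one, and suppose that $|\kappa_r(W)|\le r!/\Gamma^{r-2}$ for all $r\ge3$, where $\Gamma$ exceeds an absolute constant. Then
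\[
\Big|\log\frac{\PP(W\ge y)}{1-\Phi(y)}\Big|\le\frac{C(1+y^3)}{\Gamma},\qquad0\le y\le c\Gamma .
\]
Taking $W=S_n/\sqrt V$ and $\Gamma=\sqrt V/(CB)$ proves \eqref{cramer}.

\emph{The moment generating function.} If $K_0\ell|\lambda|\le1/2$, summing \eqref{cumunit} gives
\[
\Lambda(\lambda)\le\frac{v\lambda^2}{2(1-K_0\ell|\lambda|)}\le\frac{v\lambda^2}2e^{2K_0\ell|\lambda|}.
\]
If $K_0\ell|\lambda|>1/2$ and $|\lambda|\le1/1600$, then $64\le e^{9K_0\ell|\lambda|}$, and part (i) gives $\Lambda(\lambda)\le\frac12v\lambda^2e^{10K_0\ell|\lambda|}$. The last bound therefore holds for all $|\lambda|\le1/1600$. Rescaling proves \eqref{mgf}.

\emph{The tails.} For \eqref{bern}, apply Markov's inequality with $\lambda=x/(V+CBx)$. This value is admissible because $L\ge1$. The bound $e^{CB\lambda}\le(1-CB\lambda)^{-1}$ then gives the result.

For \eqref{benn}, put $y=CBx/V$ and
\[
\lambda=\min\Big\{\frac1{CM\tau},\ \frac{\log(1+y)}{2CB}\Big\}.
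\]
Since $\sqrt{1+y}\,\log(1+y)\le y$, we have $V\lambda e^{CB\lambda}\le x/2$. Hence $\PP(S_n\ge x)\le e^{-3\lambda x/4}$. Finally, $\lambda x\ge\Psi(x)/(2C)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:marg}]
Let $h=\lceil\tau_*\rceil\le2\tau_*$. Bound the covariances at lags $|k|<2h$ by $\mu_2^2$. For the other lags, Lemma \ref{lem:proj} gives the total
\[
\sum_{|k|\ge2h}\sum_l\delta_l\delta_{l+k}\le2\Theta_0\Theta_h\le2D^2e^{-\tau_*/\tau}\le2\tau\mu_2^2,
\]
because $|l|\ge h$ or $|l+k|\ge h$ in each term. Hence $\Var(S_n)\le10n\tau_*\mu_2^2$. Apply \eqref{bern} with this value of $V$, for which $\tau L\le\tau_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The assumptions imply $x\ge B\ge M\tau$. We shall choose an integer $\ell\ge1$ and a number $\omega>0$ such that, with $u=\ell/\tau$,
\begin{equation}\label{lowercond}
u\ge L/2,\qquad2\omega u^2\le1,\qquad8\omega e^{2u}\le nD^2/V .
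\end{equation}
Put $q=\omega V/(nM^2\tau^2)$. Then
\begin{equation}\label{lowermean}
nM\ell q=\frac{\omega uV}{M\tau}\le\frac VB\le x,
\end{equation}
so in particular $q<1$. Let $\xi_i$ be i.i.d.\ Bernoulli variables with mean $q$, and define
\[
\varepsilon_i=M(\xi_i-q),\qquad X_i=\sum_{k=0}^{\ell-1}\varepsilon_{i-k},\qquad G(y)=\min\{(y+M\ell q)_+,M\}.
\]
Then $Y_i=M\max_{0\le k<\ell}\xi_{i-k}$. We have $\sigma^2\le M^2q$, and we may take $\gamma=e^u$. So \eqref{lowercond} gives $8\sigma^2\gamma^2\tau^2\le D^2$. Also, $\delta_k\le M\sqrt{2q}$ for $0\le k<\ell$, and $\delta_k=0$ otherwise. By Lemma \ref{lem:proj}, $\Var(S_n)\le2nM^2\ell^2q=2\omega u^2V\le V$.

Let $r=\lceil2x/(M\ell)\rceil$, and suppose that $2\ell r\le n$. Choose $r$ disjoint segments of $\{1,\dots,n\}$, each of length $\lfloor n/r\rfloor\ge2\ell$. Each segment has at least $n/(4r)$ positions $i$ for which $\xi_i=1$ forces $\ell$ of the $Y$'s in that segment to equal $M$. If this happens in every segment, then $\sum_iY_i\ge rM\ell\ge2x$. By \eqref{lowermean}, $\sum_i\E Y_i\le x$. Therefore
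\begin{equation}\label{lowertail}
\PP(S_n\ge x)\ge\big(1-e^{-nq/(4r)}\big)^r\ge\Big(\frac12\min\Big\{1,\frac{nq}{4r}\Big\}\Big)^r .
\end{equation}

\emph{Many short runs.} Take $\ell=\lceil\tau L/2\rceil$ and $\omega=1/(250L^2)$. Then $L/2\le u\le3L/2$ and $e^{2u}\le e^{L+2}\le28nD^2/V$, so \eqref{lowercond} holds. Also $2\ell r\le4x/M+2\ell\le7x/M\le n$, $r\le5x/B$ and $nq=V/(250B^2)$. Since $Bx\ge V$, \eqref{lowertail} gives
\[
\PP(S_n\ge x)\ge\Big(\frac{V}{10^4Bx}\Big)^{5x/B}\ge\exp\Big\{-C\frac xB\log\Big(1+\frac{Bx}V\Big)\Big\}.
\]

\emph{One long run.} Take $\ell=\lceil2x/M\rceil$ and $\omega=e^{-2u}/8$. Then $2L\le u\le3x/(M\tau)$, and \eqref{lowercond} holds. Now $r=1$, $2\ell\le n$ and $nq\ge\omega$. So \eqref{lowertail} gives
\[
\PP(S_n\ge x)\ge e^{-2u}/64\ge\exp\{-Cx/(M\tau)\}.
\]
The better of the two constructions proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
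Use the same blocks as in the proof of Theorem \ref{thm:main}, and suppose first that $V=\|\E S_n^2\|>0$. The matrix bound in Lemma \ref{lem:proj} gives $a=e^{12}D\min(m,n)/(2Mm)$, so $Na^2/v\le Cn\tau D^2/V$. Put $B'=M\tau\log(e+n\tau D^2/V)$. Part (i) of Proposition \ref{prop:unit} yields
\[
\E e^{\lambda\,\lmax(S_n)}\le d\exp\big(32V\lambda^2e^{CB'\lambda}\big),\qquad0\le\lambda\le\frac1{CM\tau}.
\]
As before, the right side is increasing in $V$, so the bound extends to every $V\ge\|\E S_n^2\|$. Apply Markov's inequality with $\lambda=x/(64V+CB'x)$.
\end{proof}

\section{Proofs of Results in Section 3}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
We follow the usual monotonicity argument, as in \citet{zhang}. Let $K\ge1$, and put $\epsilon=K\mu_2\sqrt{\tau_*t/n}$. Then $\epsilon\le\mu_2$ and $\nu\epsilon=K\mu_2^2$. Fix $j$, and let $Y_i=\phi_\nu(X_{ij}-\mu_j-\epsilon)$. Since $\phi_\nu$ is $1$-Lipschitz, $(Y_i)$ satisfies \eqref{gmc} and $\Var(Y_i)\le\mu_2^2$. From $\phi_\nu(u)\le u+u^2/(4\nu)$, we get
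\[
\E Y_i\le-\epsilon+\frac{\mu_2^2+\epsilon^2}{4\nu}\le-\frac\epsilon2 .
\]
If $\hat\mu_j\ge\mu_j+\epsilon$, then $\sum_iY_i\ge0$ by monotonicity, and so $S_n\ge n\epsilon/2$. By Corollary \ref{cor:marg} with $M=\nu$, this has probability at most $\exp\{-K^2t/(C(4+2K))\}$. For a large absolute $K$, that is at most $e^{-t}$. The lower deviation is symmetric, and a union bound over the $2p$ events completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Expanding the fourth moment gives $\|b^\top(\varepsilon_0-\varepsilon_0')\|_4\le3\sigma_4|b|_2$ for all $b\in\mathbb R^p$. By the Cauchy--Schwarz inequality, each entry of $X_{i-k}X_i^\top$, for $k=0,1$, has variance at most $\mu_4^4$. Its dependence measure at lag $h\ge0$ is at most $3\mu_4\sigma_4\gamma(1+e)e^{-h/\tau}$. Hence \eqref{gmc} holds with the stated $D$. By Theorem \ref{thm:mean}, with probability at least $1-\alpha$,
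\[
\max_{k=0,1}\|\hat\Sigma_k-\Sigma_k\|_{\max}\le\lambda_0:=\frac{\lambda}{\|A\|_\infty+1}.
\]
On this event we use the deterministic argument of \citet{hll}. Let $a=A^\top e_j$ and $\hat a=\hat A^\top e_j$. Since $\Sigma_0a=\Sigma_1e_j$, the vector $a$ is feasible. Thus $|\hat a|_1\le|a|_1\le\|A\|_\infty$, and
\[
|\Sigma_0(\hat a-a)|_\infty\le\lambda_0|\hat a|_1+\lambda+\lambda_0\le2\lambda .
\]
This proves the first bound. If $\mathcal S$ is the support of $a$, then $|\hat a|_1\le|a|_1$ implies $|\hat a-a|_1\le2|(\hat a-a)_{\mathcal S}|_1\le2s|\hat a-a|_\infty$. This proves the second.
\end{proof}

\end{document}
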